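# High-order Kerr cavity combs: Stable bright solitons in normal dispersion and their detuning limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and stability theorems for Kerr cavities with pure dispersion of even order $n$. With normal dispersion of high order, narrow bright solitons exist up to detunings of order $n^2$. Their pump range runs from an explicit threshold to the onset of modulational instability. A matching bound, valid for every $n\ge4$ and hence for quartic cavities, shows that the threshold and the detuning limit have the optimal order. When $n$ is large compared with the squared detuning, the solitons are asymptotically stable over this whole pump range, for either sign of the dispersion.

---

Dispersion decides which solitons, and hence which combs, a cavity governed by the Lugiato-Lefever equation [1] can sustain. With anomalous dispersion, bright solitons have been predicted at fourth [2] and higher even orders [3], and their bound states were recently analysed [4]. With normal dispersion the usual states are dark. Parra-Rivas *et al.* [5] found numerically that pure quartic normal dispersion also supports stable bright solitons. These consist of two locked switching waves and occupy a thin region of the parameter plane. Such locking also occurs with third-order [6] and quadratic-quartic dispersion [7], while recent simulations at higher normal orders concern dark solitons [8]. Rigorous results cover anomalous second-order dispersion [9] and periodic pumping [10]. We know of no earlier proof of stable bright solitons with normal dispersion and a constant pump.

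This letter shows that a high dispersion order replaces the thin region of Ref. [5] by an arbitrarily wide one, and determines how far it extends in detuning. The solitons approach the band-limited Nyquist pulse that Xue *et al.* [11] obtained by spectral filtering. The variational problem for this pulse goes back to Ref. [12]. Our phase reduction and use of the Krein signature adapt ideas from the anomalous theory [9], and our weighted commutator is of Kato's type [13].

In a long cavity ($x\in\mathbb R$) the field obeys

$$\partial_tA=-(1+i\Delta)A-i\omega D^nA+i|A|^2A+S,\qquad D=-i\partial_x .\tag{1}$$

Here $n\ge4$ is even, and $\omega=+1$ ($-1$) means anomalous (normal) dispersion. Ref. [5] treats $n=4$. Let $A_h$ be the lowest homogeneous steady state (HSS). Its intensity $I$ solves $S^2=I[1+(\Delta-I)^2]$. For $\omega=-1$ and $\Delta>2$ its largest growth rate is $I-1$, so modulational instability (MI) begins at $I=1$, where $S\simeq\Delta$. Set

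$$\Lambda=\Delta-2I,\quad \varepsilon=1/\Lambda,\quad b=\sqrt{I\varepsilon},\quad A=A_h\left[1+b^{-1}u(\Lambda^{1/n}x,\Lambda t)\right].$$

Then $|A|^2=\Lambda|b+u|^2$ and

$$\partial_tu=-\varepsilon u-i\left[\ell(D)u-b^2\bar u-N(u)\right],\tag{2}$$

where $\ell(k)=1+\omega k^n$ and $N(u)=|u|^2u+b(2|u|^2+u^2)$. A localized state (LS) is a nonzero stationary solution $u\in H^n$. By bootstrapping, it lies in every Sobolev space.

We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\int f\bar g$ and $\hat f=\int fe^{-ikx}dx$. Let $P$ be the Fourier projection onto $|k|\le1$, and let $Q=P(Q^3)$ be the Nyquist pulse of Lemma 1 below. Define

$$S_*=\kappa\sqrt\Delta\left(1+\frac{\pi\nu\Delta}{2n}\right),\qquad \kappa=\frac{\int Q^2}{\int Q^3},\qquad \nu=\frac{1-\omega}2 .\tag{3}$$

**Theorem 1.** *For each $\delta\in(0,1/2)$ there is $C$ with the following property. Let $\omega=\pm1$ and*

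$$\Delta\ge C,\qquad n\ge C\sqrt\Delta,\qquad (1+\delta)S_*\le S\le(1-\delta)\Delta .$$

*Then there is an even LS with $\|u-e^{i\theta}Q\|_{L^3\cap L^\infty}\le\delta$, where $\cos\theta<0$ and $|\sin\theta-S_*/S|\le\delta$. If also $n\ge C\Delta^2$, this LS is asymptotically stable: every solution starting sufficiently close to it in $H^n$ converges exponentially to a translate of it.*

These solitons have peak intensity of order $\Delta$ on a background $I<1$. In the stable regime, the two ends of the pump interval differ by a factor of order $\sqrt\Delta$. For normal dispersion the upper end is asymptotically optimal, because of MI.

**Theorem 2.** *For each $\delta\in(0,1)$ and $K\ge1$ there is $c>0$ with the following property. Let $\omega=-1$, let $n\ge4$ be any even integer, and let $\Delta\ge3$ and $I\le1-\delta$. If there is an LS with $\|u\|_\infty\ge1/K$ and $\|u\|_3\le K$, then*

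$$S\ge cS_*\qquad\text{and}\qquad\Delta\le n^2/c .$$

The two norm conditions express that the LS is bright and narrow. The solitons of Theorem 1 satisfy them with an absolute $K$. Thus, away from the MI threshold, the largest detuning for narrow bright solitons in normal dispersion has exact order $n^2$.

We begin the proofs with the limiting pulse.

**Lemma 1.** *The equation $Q=P(Q^3)$ has a nonzero real even solution in $L^2$ with $\hat Q\ge0$. With $m=\|Q\|^2$ and $F=\widehat{Q^3}$, it satisfies $F(0)>0$ and $F(1)^2=\pi m/2$. The operator $T=PQ^2P$ has the simple eigenvalues $1$ and $1/3$, with eigenfunctions $Q$ and $Q'$. The rest of its spectrum lies in $[0,1/6]$.*

*Proof.* Maximize $\|f\|_4^4=(2\pi)^{-3}\|\hat f*\hat f\|^2$ over $f=Pf$ with $\|f\|=1$. By Riesz's rearrangement inequality, we may take a maximizing sequence with $\hat f$ nonnegative, even and nonincreasing in $|k|$. Then $\hat f\le\sqrt{\pi/|k|}$. By Helly's theorem and dominated convergence, a subsequence of the $\hat f$ converges in $L^{4/3}$. The $f$ then converge in $L^4$, and Fatou's lemma shows that the limit is a maximizer.

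A multiple $Q$ of the maximizer solves $Q=P(Q^3)$, so $\int Q^4=m$ and the maximum equals $1/m$. The trial function $\sin x/x$ gives $m\le3\pi/2$.

We have $Q^3\in L^1$ and $\hat Q=F$ on $(-1,1)$, so $F(0)>0$. Since $\hat Q$ has bounded variation, $xQ$ and $xQ'$ are bounded, and $F\in C^1$. Differentiating

$$\int Q^3(x)Q(rx)\,dx=\frac1{2\pi}\int_{-1}^1F(k)F(rk)\,dk$$

at $r=1$ gives $-m/4=F(1)^2/(2\pi)-m/2$, as required.

Finally, $T\ge0$, $TQ=Q$, $TQ'=Q'/3$ and $\operatorname{tr}T=m/\pi\le3/2$. The remaining eigenvalues therefore sum to at most $3/2-1-1/3=1/6$. ∎

Two formulas will be used for both theorems. Multiplying the stationary equation by $\bar u$, integrating and taking imaginary parts gives the power balance

$$\Gamma(u):=\varepsilon\|u\|^2+b^2\operatorname{Im}\int\bar u^2=b\operatorname{Im}\int|u|^2u.\tag{4}$$

For $I<1$, the linear equation $(\ell-i\varepsilon)u-b^2\bar u=f$ is solved by

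$$u=Rf=\frac{(\ell+i\varepsilon)f+b^2\bar f}{\ell^2+\varepsilon^2-b^4},\qquad\ell=\ell(D).\tag{5}$$

Consider first the existence part of Theorem 1. It suffices to take any admissible parameter sequence with $\Delta\to\infty$ and $n/\sqrt\Delta\to\infty$, and to prove the assertions along a subsequence. All limits refer to this sequence, and constants in $\lesssim$ depend only on $\delta$. Put $\eta=\varepsilon+\nu/n$ and $b_*=\kappa(\varepsilon+\pi\nu/2n)$. Since $b=(1+o(1))S\Delta^{-3/2}$, we have

$$I\le1-\delta,\qquad\eta/\sqrt\varepsilon\to0,\qquad\eta\lesssim b\le\sqrt\varepsilon,\qquad b_*/b=S_*/S+o(1).$$

Call $k$ *low* if $k^n\le1/2$ and *high* otherwise. The low range exhausts $(-1,1)$. On it, $1/2\le\ell\le3/2$ and $\ell\to1$ pointwise. On the high range we substitute $s=k^n$, so that $|dk|=s^{1/n-1}ds/n$. Uniformly in $\operatorname{Re}z\ge\varepsilon$, this gives

$$\int_{\rm high}\frac{dk}{|\ell\mp iz|^p}\lesssim\frac{\varepsilon^{1-p}}n\quad(p=\tfrac32,2,4),\qquad\int_{\rm high}\frac{dk}{|\ell\mp iz|}\lesssim\frac1{n\sqrt\varepsilon}.\tag{6}$$

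The second bound uses Cauchy-Schwarz in $s$. The first still holds with a factor $k^2$ in the integrand. For $\omega=+1$ and $z=\varepsilon$, all these integrals are $O(1/n)$.

For even $f$, the inequality $b^2\le I|\ell-i\varepsilon|$ gives

$$\frac{|\hat f|}{1+I}\le|\ell-i\varepsilon|\,|\widehat{Rf}|\le\frac{|\hat f|}{1-I}.\tag{7}$$

By (5)–(7) and the Hausdorff-Young inequality,

$$\|(R-P)f\|_{L^3\cap L^\infty}=o(1)\|f\|_1,\qquad\|Rf\|^2\lesssim(\eta/\varepsilon)\|f\|_1^2 .$$

Since $b\eta/\varepsilon\to0$, the real polynomial map $f\mapsto N(Rf)$ on even $L^1$ functions converges to $f\mapsto|Pf|^2Pf$. The convergence is in $C^1$ on bounded sets. The limit map has the circle of fixed points $e^{i\theta}Q^3$.

Write $f=e^{i\theta}(Q^3+g_1+ig_2)$. The linearized limiting equation involves $(1-3Q^2P)g_1$ and $(1-Q^2P)g_2$, and $Q^2P$ is compact on $L^1$. If $Q^2Pg=\tau g$, then $TPg=\tau Pg$. By Lemma 1, the first operator is therefore invertible on even functions. The second has kernel spanned by $Q^3$ and range $\{g:\int Qg=0\}$, which does not contain $Q^3$.

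Imposing $\int Qg_2=0$, the contraction principle thus yields a solution of

$$f=N(Rf)+i\mu e^{i\theta}Q^3,\qquad\|f-e^{i\theta}Q^3\|_1+|\mu|=o(1),$$

with $\mu$ real. It is continuous in $\theta$, and the error is uniform in $\theta$. Put $u=Rf$. Then $u\in L^2\cap L^\infty$, so $f\in L^2$ and $u\in H^n$. The computation behind (4) now gives

$$(m+o(1))\,\mu=b\,[F(0)\sin\theta+o(1)]-\Gamma(u).\tag{8}$$

We claim that $\Gamma/b=F(0)b_*/b+o(1)$. If $b/\eta\to\infty$, both sides tend to zero because $|\Gamma|\lesssim\eta$. Otherwise we may assume that $b/\eta$ is bounded, and then $I=b^2/\varepsilon\to0$. By (7),

$$\Gamma=(1+o(1))\frac{\varepsilon}{2\pi}\int\frac{|\hat f|^2\,dk}{\ell^2+\varepsilon^2},$$

where $\hat f-e^{i\theta}F\to0$ uniformly. The low range contributes $\varepsilon(m+o(1))$. The high range contributes $O(\varepsilon/n)$ for $\omega=+1$. For $\omega=-1$ it contributes

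$$\frac1{\pi n}\int_{1/2}^\infty|\hat f(s^{1/n})|^2\frac{\varepsilon\,s^{1/n-1}ds}{(1-s)^2+\varepsilon^2}=\frac{F(1)^2+o(1)}n ,$$

because the Poisson kernel concentrates at $s=1$. Lemma 1 then gives $\Gamma=m(\varepsilon+\pi\nu/2n)+o(\eta)=F(0)b_*+o(\eta)$, which proves the claim.

By (8), $\mu$ has the sign of $\sin\theta-S_*/S+o(1)$. It therefore vanishes at some $\theta\in(\pi/2,3\pi/2)$ with $\sin\theta=S_*/S+o(1)$. This gives the required LS, with $\cos\theta$ negative and bounded away from zero.

Next comes stability, for which we assume $n\varepsilon^2\to\infty$. We may also assume that $\theta$ converges. By (6) and (7), $U=e^{-i\theta}u\to Q$ in $H^1$. Perturb $u$ by $e^{i\theta}(w_1e^{\lambda t}+\bar w_2e^{\bar\lambda t})$, and put $z=\lambda+\varepsilon$ and $\sigma_3=\operatorname{diag}(1,-1)$. The eigenvalue problem is

$$H(z)w:=[\ell(D)-iz\sigma_3-b^2\Sigma-V]w=0,\tag{9}$$

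where

$$\Sigma=\begin{pmatrix}0&e^{-2i\theta}\\e^{2i\theta}&0\end{pmatrix},\qquad V=\begin{pmatrix}V_1&V_2\\\bar V_2&V_1\end{pmatrix},$$

$V_1=2|u|^2+4b\operatorname{Re}u$ and $V_2=e^{-2i\theta}(u^2+2bu)$. In $L^2$ we have $V\to V_0=Q^2\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. We will show that the only eigenvalue with $\operatorname{Re}\lambda\ge0$ is a simple one at zero.

Let $G(z)=[\ell(D)-iz\sigma_3-b^2\Sigma]^{-1}$. For $\operatorname{Re}z\ge\varepsilon$, a Neumann series bounds its symbol by $\delta^{-1}\max_\pm|\ell\pm iz|^{-1}$. Subscripts $l$ and $h$ will denote low and high Fourier parts. By (6),

$$\|(Gf)_h\|\lesssim(n\varepsilon)^{-1/2}\|f\|_1,\qquad\|(Gf)_h\|_\infty\lesssim(n\sqrt\varepsilon)^{-1}\|f\|_1 .\tag{10}$$

Since $\Sigma$ and $V$ are Hermitian, taking $\operatorname{Im}\langle H(z)w,w\rangle$ shows that every eigenfunction with $\operatorname{Re}z>0$ obeys

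$$\|w_1\|=\|w_2\|.\tag{11}$$

We first show that eigenvalues with $\operatorname{Re}\lambda\ge0$ must tend to zero. Normalize both norms in (11) to one. By conjugation symmetry, we may assume that $\zeta=iz$ has $\operatorname{Re}\zeta\ge0$. Equation (10) gives $w_h\to0$ in $L^2$. Along a subsequence, $w_l$ converges weakly to some $y=Py$. It also converges locally uniformly, being band-limited. Hence $Vw\to V_0y$ in $L^1$.

On the low range $|\ell+\zeta|\ge|1/2+\zeta|$. The second row of (9) therefore forces $\zeta$ to stay bounded and, along a subsequence, $w_2$ to converge strongly. In the limit, $\|y_2\|=1\ge\|y_1\|$ and

$$(1-\zeta)y_1=T(2y_1+y_2),\qquad(1+\zeta)y_2=T(y_1+2y_2).$$

A nonzero component along an eigenvalue $\tau$ of $T$ requires $\zeta^2=(1-\tau)(1-3\tau)$. If $\zeta\ne0$, only values $\tau\le1/6$ can occur, and for these $|\tau/(1-2\tau+\zeta)|\le1/4$. The second equation then gives $\|y_2\|\le\|y_1\|/4$, a contradiction. Thus $z\to0$.

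At $z=0$ the limiting operator is $L_0=1-PV_0P$. It acts as $1-3T$ on vectors $f(1,1)$ and as $1-T$ on vectors $f(1,-1)$. Its kernel is spanned by $\phi_0=Q'(1,1)$ and $\chi_0=iQ(1,-1)$. These are the $L^2$ limits of $\phi=(U',\bar U')$ and $\chi=(iU,-i\bar U)$. Direct substitution in the stationary equation gives

$$H(\varepsilon)\phi=0,\qquad H(\varepsilon)\chi=bJ,\qquad J=(j,\bar j),\quad j=ie^{-i\theta}(2b\bar u+2|u|^2-u^2).$$

We use the norm $\|v\|_*=\|v_l\|+\|v_h\|_\infty+\sqrt\varepsilon\|v_h\|$. Since $|V|\lesssim|u|^2+\sqrt\varepsilon|u|$, we have $\|Vv\|_1\lesssim\|v\|_*$.

**Lemma 2.** *Let $z\to0$ with $\operatorname{Re}z\ge\varepsilon$. Suppose that $v\in H^n$, $v_l\perp\phi_0,\chi_0$ and $H(z)v=g$. Here $g$ is a combination of $\sigma_3\phi$, $\sigma_3\chi$ and $J$ with convergent coefficients, so that $g\to g_0$ in $L^2$. Then $\|v\|_*$ is bounded. Along a subsequence, $v_l\to v_0$ in $L^2$, where $L_0v_0=Pg_0$. If $g=0$, then eventually $v=0$.*

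*Proof.* Equation (7) and the identity $\phi=G(\varepsilon)V\phi$ give $|\hat g|\lesssim1+|\ell-i\varepsilon|^{-1}$. By (6) and Cauchy-Schwarz,

$$\|(Gg)_h\|_*\lesssim(n\varepsilon)^{-1}+(n\varepsilon^2)^{-1/2}\to0 .$$

From $v=G(Vv+g)$ and (10), we obtain $\|v_h\|_*=o(1)(1+\|v\|_*)$.

Suppose that $\|v\|_*$ is bounded. As before, a weak limit $v_0$ of $v_l$ gives $Vv\to V_0v_0$ in $L^1$. The low symbol of $G$ is bounded and tends to the identity, so $v_l\to v_0=P(V_0v_0+g_0)$ strongly.

If $\|v\|_*\to\infty$, or if $g=0$ and $v\ne0$, apply this argument to $v/\|v\|_*$. It produces a unit vector that lies in $\ker L_0$ and is orthogonal to $\ker L_0$, which is impossible. ∎

The bilinear form $[v,w]=\int(v_1w_2+v_2w_1)$ satisfies

$$[v,H(z)w]=[H(-z)v,w],\qquad[\sigma_3v,v]=0,$$

and $H(-z)=H(\varepsilon)+i(z+\varepsilon)\sigma_3$. In the setting of Lemma 2, the high part of $[\sigma_3\phi,v]$ or $[\sigma_3\chi,v]$ is $O((n\varepsilon^2)^{-1/2})$. These pairings therefore converge to the corresponding pairings of the limits. Since $u$ is even, odd and even perturbations decouple.

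An odd eigenfunction can be normalized as $w=\phi+\tilde w$ with $\tilde w_l\perp\phi_0$, because Lemma 2 excludes a zero coefficient of $\phi$. Then $H(z)\tilde w=i\lambda\sigma_3\phi$. For $\lambda=0$ this gives $\tilde w=0$. If $\lambda\ne0$, or if zero has a generalized eigenfunction, we obtain an odd $v$ with $v_l\perp\phi_0$ and $H(z)v=i\sigma_3\phi$. Pairing with $\phi$ yields

$$0=[\phi,H(z)v]=(z+\varepsilon)[i\sigma_3\phi,v].$$

However, Lemma 2 gives $v_0=\tfrac32iQ'(1,-1)$, so $[i\sigma_3\phi,v]\to3\|Q'\|^2\ne0$. Hence the simple translation eigenvalue is the only odd one.

An even eigenfunction can likewise be normalized as $w=\chi+\rho v$, with $\rho=|\lambda|+b$ and $v_l\perp\chi_0$. Then $H(z)v=(i\lambda\sigma_3\chi-bJ)/\rho$, and Lemma 2 applies along a subsequence on which $\lambda/\rho\to\lambda_0$. By (10), $\|w_h\|^2\lesssim1/(n\varepsilon)$, so $w\to\chi_0$ in $L^2$. Pairing (9) with $\chi$ gives

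$$b[J,w]+(\lambda+2\varepsilon)\rho\,[i\sigma_3\chi,v]=0,\qquad[J,w]\to2F(0)\cos\theta<0.\tag{12}$$

As $\varepsilon\lesssim b\le\rho$, this implies $b\lesssim\rho^2$. Consequently $b$ and $\varepsilon$ are $o(\rho)$, $|\lambda_0|=1$, and $v_0=\tfrac12\lambda_0Q(1,1)$. Dividing (12) by $\rho^2$ gives

$$m\lambda_0^2=2F(0)\cos\theta\,\lim(b/\rho^2)\le0,$$

so $\lambda_0=\pm i$. On the other hand, $\langle\sigma_3\chi_l,\chi_l\rangle=0$, and (11) reads

$$0=2\rho\operatorname{Re}\langle\sigma_3\chi_l,v_l\rangle+O(\rho^2)+O(1/n\varepsilon)=2\rho\,[m\operatorname{Im}\lambda_0+o(1)].$$

Here we used $1/(n\varepsilon)=o(\varepsilon)$. This forces $\operatorname{Im}\lambda_0=0$, a contradiction. There is thus no even eigenvalue with $\operatorname{Re}\lambda\ge0$.

To pass to nonlinear stability, fix the parameters. The operator $G(z)V$ is Hilbert-Schmidt and analytic for $\operatorname{Re}z>b^2$. It tends to zero as $|z|\to\infty$ with $\operatorname{Re}z\ge\varepsilon$, where $G$ is uniformly bounded. By the analytic Fredholm theorem, the spectrum in $\operatorname{Re}\lambda\ge0$ consists of isolated eigenvalues, and hence only of the simple eigenvalue zero. On the spectral complement of $\phi$, the resolvent is uniformly bounded in this half-plane.

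By the Gearhart-Prüss theorem [14], such a bound implies exponential decay of a $C_0$-semigroup on a Hilbert space. The decay holds in $L^2$ and therefore in the domain $H^n$. A smooth stationary state of a semilinear equation with this decay off its translation mode is exponentially stable up to a shift [15]. Since $N$ is smooth on $H^n$, Theorem 1 follows. ∎

It remains to prove Theorem 2. Constants now depend on $\delta$ and $K$, but not on $n$. We have $\Lambda\ge\Delta/3\ge1$ and $b\le1$. Equation (4) gives

$$\delta\varepsilon\|u\|^2\le b\|u\|_3^3\le bK^3,\tag{13}$$

and hence $\|N(u)\|_1\le(1+3/\delta)K^3$.

Partial fractions express both symbols in (5) through $(\ell\pm i\varepsilon\sqrt{1-I^2})^{-1}$, with coefficients at most $\delta^{-1/2}$. The kernel of each such multiplier, and its derivative, is a sum of $n/2$ residues. Each residue has modulus at most $1/n$, because all poles satisfy $|k|\ge1$. Thus $u=RN(u)$ obeys $\|u\|_\infty+\|u'\|_\infty\le M$, with $M=M(\delta,K)$.

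Place the maximum of $|u|$ at $x=0$. Then $|u|\ge1/(2K)$ for $|x|\le1/(2KM)$. Hence there is $c_0>0$ such that

$$\int\operatorname{sech}^2(\beta x)|u|^4\,dx\ge c_0\qquad(0<\beta\le1).$$

The first inequality in (13) also gives $b\ge\delta\varepsilon/M$. Pairing the stationary equation with $u$ and taking real parts gives

$$\|D^{n/2}u\|^2\le(1+b^2+9b^2/4)\|u\|^2,$$

and so $\|u'\|\le3\|u\|$.

Let $\alpha=\beta^{-1}\tanh\beta x$ and $Bu=\alpha u'+\alpha'u/2$. Pair $D^nu+N(u)=u-b^2\bar u-i\varepsilon u$ with $Bu$ and take real parts. The terms $u$ and $b^2\bar u$ drop out, leaving

$$\operatorname{Re}\langle D^nu,Bu\rangle+\frac14\int\alpha'|u|^4+\frac b2\int\alpha'|u|^2\operatorname{Re}u\le\frac{3\varepsilon}\beta\|u\|^2.\tag{14}$$

Integration by parts gives

$$2\operatorname{Re}\langle D^nu,Bu\rangle=\operatorname{Im}\langle D^{n-1}u',\alpha u'\rangle+\operatorname{Im}\langle D^{n+1}u,\alpha u\rangle .$$

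For a test function $y$, put $Y=y\operatorname{sech}\beta x$, so that $y=Y\cosh\beta x$ and $\alpha y=\beta^{-1}Y\sinh\beta x$. Expand in exponentials. The two diagonal terms are real, and $e^{\pm\beta x}De^{\mp\beta x}=D\pm i\beta$. Therefore

$$\operatorname{Im}\langle D^qy,\alpha y\rangle=\frac1{4\pi\beta}\int\operatorname{Im}\left[(k+i\beta)^q\right]|\hat Y|^2dk .$$

This identity extends to $H^q$ by density.

For odd $q\ge3$ the weight is even in $k$. For $k\ge0$ it is nonnegative unless $\arg(k+i\beta)>\pi/q$, in which case $|k+i\beta|\le q\beta/2$. Hence

$$\operatorname{Im}\langle D^qy,\alpha y\rangle\ge-\frac q4\left(\frac{q\beta}2\right)^{q-1}\|Y\|^2 .$$

Take $\beta=\gamma/n$ with $\gamma\le1/2$. For $y=u$ or $y=u'$ we have $\|Y\|^2\le2M^2/\beta$. It follows that, for every even $n\ge4$,

$$\operatorname{Re}\langle D^nu,Bu\rangle\ge-\tfrac12M^2n^2\gamma^{n-3}\ge-8M^2\gamma .$$

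Fix $\gamma$ so that $8M^2\gamma\le c_0/8$. Then (13) and (14) yield

$$\frac{c_0}8\le bK^3\left(\frac12+\frac{3n}{\gamma\delta}\right).$$

Together with $b\ge\delta\varepsilon/M$, this proves $b\gtrsim\varepsilon+1/n$. Since $S\ge b\Lambda^{3/2}$, we obtain $S\gtrsim S_*$. Since $b^2\le1/\Lambda$, we obtain $\Delta\lesssim n^2$. ∎

The spatial eigenvalues help to interpret both theorems. Those of the HSS are $ik$ with $\ell(k)=\pm i\varepsilon\sqrt{1-I^2}$. None is purely imaginary, so LSs decay exponentially. For normal dispersion, however, four lie within $O(\varepsilon/n)$ of $\pm i$ and produce long oscillatory tails. The soliton radiates into these tails, which adds $\pi/(2n)$ to the loss rate $\varepsilon$ in the power balance. The pump can offset this loss without triggering MI only while $1/n\lesssim\sqrt\varepsilon$.

In summary, normal dispersion of high even order supports narrow bright solitons for pumps between $S_*$ and the MI threshold, up to detunings of the optimal order $n^2$. They are asymptotically stable when $n\ge C\Delta^2$. For $n=4$, Theorem 2 shows that the bright solitons of Ref. [5] cannot continue to arbitrarily large detuning while remaining bright, narrow and away from MI. The constant $C$ is not explicit, so Theorem 1 makes no claim at $n=4$. Stability for $\sqrt\Delta\lesssim n\lesssim\Delta^2$ remains open.

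**Data availability.** All results are analytical, and no data were generated.
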